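\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\shO}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Invariant Metrics on Homogeneous Superspaces\\ via an Euler Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Goertsches' theorem that the invariant graded Riemannian metrics on a homogeneous superspace correspond to the isotropy-invariant scalar superproducts on one tangent space. The metric is recovered from its values by an explicit polynomial in an Euler operator, and its invariance follows from one commutation relation. The proof uses no quotient theorem, principal bundles or descent.
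\end{abstract}

\section{Introduction}

On an ordinary homogeneous space, an isotropy-invariant scalar product at one point is turned into an invariant metric by moving it around with the group. On a supermanifold this produces only the values of the metric, and the nilpotent terms remain to be found. That they can be found, and in exactly one way, is a theorem of Goertsches \cite{Goe}, Theorem 4.23.\footnote{Numbers refer to the arXiv versions of the papers cited. In the journal version of \cite{Goe} this is Theorem 3.} It supplies the metrics on his symmetric superspaces $G/K$, and it underlies the work of Zhang, Gould, Pulemotov and Rasmussen \cite{ZGPR} on homogeneous Einstein metrics.

The proof in \cite{Goe} expands the unknown metric in the odd coordinates. Each coefficient is computed by writing coordinate fields in terms of the fields of the action, and must then be shown not to depend on the way this is done. This is discussed in degrees one and two, and the longer calculations in higher degree are omitted. Santi \cite{Santi}, Theorem 3.16, later established the correspondence for tensor fields of any type.

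A second route leads through the supergroup: one extends the given tensor left-invariantly over $G$ and descends along $G\to G/H$, see e.g.~Cort\'es \cite{Cortes}. In its most concise form it identifies the tangent bundle with $G\times_H\fg/\fh$, as do Alldridge and Hilgert \cite{AH}, and repeats the classical argument. That last step is short, but it rests on the construction of the supermanifold $G/H$ and its identification with the given space \cite{Kostant}, \cite{BCC}, on the local triviality of $G\to G/H$, and on the equivalence between invariance under a supergroup and under its Harish-Chandra pair.

The proof below needs none of these results, and it treats all degrees at once. We choose odd fields $X_\alpha$ of the action and odd coordinates $\xi_\alpha$ dual to them modulo nilpotents. Every invariant metric $b$ solves the single equation $\sum_\alpha\xi_\alpha L_{X_\alpha}b=0$. This equation has exactly one solution with prescribed values, and differentiating the equation shows that the solution is invariant. Apart from ordinary homogeneous manifolds, only the basic rules for Lie derivatives enter.

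The ingredients have precedents. Derivations acting as multiplication by $k$ in degree $k$ of the nilpotent filtration were used by Koszul \cite{Koszul2} to split supermanifolds. Solving a system first along an Euler field is the pattern of the radial proofs of the Poincar\'e lemma and the Frobenius theorem. If the odd fields act freely, Proposition \ref{Extension} is close to Sherman's description \cite{Sherman}, Proposition 4.10, of equivariant bundles on Koszul's induced supervarieties \cite{Koszul1}, which uses coinduced modules. Here odd isotropy is allowed.

Section 2 fixes notation. The theorem is proven in \ref{SecEuler} and \ref{SecHom}, and in \ref{SecCor} we deduce the results of \cite{Goe} on bi-invariant metrics and symmetric pairs.

\section{Foundations}

We work with supermanifolds as ringed spaces and follow the terminology of \cite{Goe}. For the elementary calculus recalled in this section, see Deligne and Morgan \cite{DM}, Chapter 3.

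\subsection{Forms and Lie Derivatives}

Let $M$ be a supermanifold of dimension $n|m$ and $J\subset\shO_M$ the ideal sheaf of nilpotent functions. Locally $J$ is generated by the odd coordinates, so $J^{m+1}=0$.

By a {\it form} we mean a graded-symmetric $\shO_M$-linear map $b:\shT_M\otimes\shT_M\to\shO_M$, not necessarily even. The forms constitute a locally free $\shO_M$-module $\shE$. The {\it value} of $b$ at $q\in M_{\red}$ is the real bilinear form on $T_qM$ given by $b_q(Y_q,Z_q)=b(Y,Z)(q)$. The values make up a section of the ordinary vector bundle $E\to M_{\red}$ of graded-symmetric bilinear forms on the spaces $T_qM$. In coordinates, passing to values means reducing the coefficients of $b$ modulo $J$. Hence $J\shE$ consists of the forms all of whose values vanish, and every smooth even section of $E$ locally comes from an even form.

A {\it graded Riemannian metric} is a non-degenerate even form, and a {\it scalar superproduct} on $T_qM$ is a non-degenerate even element of $E_q$. A matrix of superfunctions is invertible if and only if it is so modulo the nilpotent ideal $J$. Thus an even form is a metric if and only if all its values are non-degenerate.

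The {\it Lie derivative} of a form along a vector field is defined, for homogeneous arguments, by
$$
(L_Xb)(Y,Z)=X\big(b(Y,Z)\big)-(-1)^{|X||b|}\Big(b([X,Y],Z)+(-1)^{|X||Y|}b(Y,[X,Z])\Big).
$$
The {\it Killing fields} of a metric $b$ are the solutions $X$ of $L_Xb=0$. The Leibniz rule and the Jacobi identity give
\begin{equation}\label{Rules}
L_X(fb)=(Xf)\,b+(-1)^{|X||f|}fL_Xb,\qquad [L_X,L_Y]=L_{[X,Y]}.
\end{equation}
For a diffeomorphism $g$ put $g_*X=(g^{-1})^*\circ X\circ g^*$ and $(g^*b)(Y,Z)=g^*(b(g_*Y,g_*Z))$. Then
\begin{equation}\label{Natural}
L_X(g^*b)=g^*(L_{g_*X}b),\qquad (g^*b)_q=(d_qg)^*b_{gq}.
\end{equation}
Finally, suppose that $X_q=0$. Then $[X,Y]_q$ depends only on $v=Y_q$, and we denote it by $[X,v]$. For even $b$, the definition of $L_X$ yields
\begin{equation}\label{AtZero}
(L_Xb)_q(v,w)=-b_q([X,v],w)-(-1)^{|X||v|}b_q(v,[X,w]).
\end{equation}

\subsection{Actions and Isotropy}\label{SecActions}

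An action $\rho:G\times M\to M$ of a Lie supergroup restricts to an action of the Lie group $G_{\red}$ on $M$. It also assigns to each $X$ in the Lie superalgebra $\fg$ the vector field $\bar X=(X_e\otimes I)\circ\rho^*$, in such a way that
\begin{equation}\label{Action}
\overline{[X,Y]}=-[\bar X,\bar Y],\qquad g_*\bar X=\overline{\Ad_gX}\quad(g\in G_{\red}).
\end{equation}
So these fields form a Lie superalgebra $\bar\fg$, stable under $G_{\red}$. For even $X$ we have $\bar X=\partial_t|_{t=0}(\exp tX)^*$ on functions, and therefore, by the product rule,
\begin{equation}\label{Flow}
L_{\bar X}b=\partial_t|_{t=0}\,(\exp tX)^*b.
\end{equation}
A metric $b$ is {\it $G$-invariant} if $g^*b=b$ for all $g\in G_{\red}$ and $L_Xb=0$ for all $X\in\bar\fg$.

The space $M$ is {\it $G$-homogeneous} if $G_{\red}$ is transitive on $M_{\red}$ and $X\mapsto\bar X_q$ maps $\fg$ onto $T_qM$ for every $q$. The isotropy group $H=G_p$ of a point $p$ is given by the Harish-Chandra pair
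$$
H_{\red}=\{h\in G_{\red}\mid hp=p\},\qquad \fh=\{X\in\fg\mid\bar X_p=0\},
$$
and $X\mapsto\bar X_p$ identifies $\fg/\fh$ with $T_pM$. A scalar superproduct $B_p$ on this space is {\it $\Ad_H$-invariant} if it is preserved by all $\Ad_h$, $h\in H_{\red}$, and satisfies
$$
B_p(\ad_Xv,w)+(-1)^{|X||v|}B_p(v,\ad_Xw)=0\qquad(X\in\fh).
$$
By (\ref{Action}), our identification turns $\Ad_h$ into $d_ph$ and $\ad_X$ into $-[\bar X,\cdot\,]$. So if $b$ is any even form near $p$ with value $B_p$, then by (\ref{AtZero}) the $\Ad_H$-invariance of $B_p$ is equivalent to
\begin{equation}\label{Isotropy}
(d_ph)^*B_p=B_p\quad(h\in H_{\red}),\qquad (L_{\bar X}b)_p=0\quad(X\in\fh).
\end{equation}

\section{Invariant Metrics}

\subsection{The Euler Operator}\label{SecEuler}

Let $\fa=\fa_0\oplus\fa_1$ be a Lie superalgebra of vector fields on $M$ such that the values of $\fa_1$ span $(T_qM)_1$ for every $q$. We call a form {\it $\fa$-invariant} if it is annihilated by all $L_X$ with $X\in\fa$.

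Given a point, choose $X_1,\ldots,X_m\in\fa_1$ whose values there are a basis of the odd tangent space, and odd coordinates $\xi_1,\ldots,\xi_m$ around it. The reduction of the matrix $(X_\alpha\xi_\beta)$ is invertible on a neighbourhood $U$ of the point. After a linear change of the $\xi_\beta$ with smooth coefficients, we therefore have
\begin{equation}\label{Dual}
X_\alpha\xi_\beta\equiv\delta_{\alpha\beta}\mod J.
\end{equation}
On forms over open subsets of $U$ we define the even operator
$$
D:=\sum_\alpha\xi_\alpha L_{X_\alpha}.
$$

\begin{Lemma}\label{Euler}
For every $k\ge0$ we have $(D-k)J^k\shE\subset J^{k+1}\shE$. For every form $c$, the equation $Db=0$ has exactly one solution with the same values as $c$, namely
\begin{equation}\label{Formula}
b=\Big(1-\frac Dm\Big)\cdots\Big(1-\frac D2\Big)\Big(1-\frac D1\Big)c.
\end{equation}
\end{Lemma}

\begin{proof}
Clearly $D\shE\subset J\shE$. By (\ref{Rules}), $D(fc)=(\varepsilon f)c+fDc$, where $\varepsilon$ is the even vector field $\sum_\alpha\xi_\alpha X_\alpha$. By (\ref{Dual}), $\varepsilon\xi_\beta\equiv\xi_\beta$ modulo $J^2$. Hence $\varepsilon f\equiv kf$ modulo $J^{k+1}$ for $f=\xi_{\alpha_1}\cdots\xi_{\alpha_k}$. These monomials generate $J^k$, so the first assertion follows.

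The form (\ref{Formula}) is congruent to $c$ modulo $J\shE$. The factor $1-D/k$ commutes with $D$ and maps $J^k\shE$ into $J^{k+1}\shE$. Since $Dc\in J\shE$, we get $Db\in J^{m+1}\shE=0$. Finally, the product of the $m$ factors annihilates $J\shE$ and fixes every solution. Applying it to $b'-c$, where $b'$ is any solution with the values of $c$, gives $b'=b$.
\end{proof}

\begin{Prop}\label{Extension}
Let $B$ be a smooth even section of $E$. Assume that every locally defined even form $b$ with values $B$ satisfies, at each point $q$ of its domain,
\begin{equation}\label{Hyp}
(L_Xb)_q=0\quad\text{if }X\in\fa_0,\text{ or if }X\in\fa_1\text{ and }X_q=0.
\end{equation}
Then there is exactly one $\fa$-invariant even form on $M$ with values $B$.
\end{Prop}

\begin{proof}
An invariant form satisfies $Db=0$, so Lemma \ref{Euler} gives uniqueness on every open set. Local solutions will therefore glue, and we may work on a small set $U$ as above. There the lemma provides an even form $b$ with values $B$ and $Db=0$. Applying $L_X$ to this equation, for homogeneous $X\in\fa$, and using (\ref{Rules}), we obtain
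\begin{equation}\label{Commutator}
0=DL_Xb+\sum_\alpha(X\xi_\alpha)L_{X_\alpha}b+(-1)^{|X|}\sum_\alpha\xi_\alpha L_{[X,X_\alpha]}b.
\end{equation}

We show by induction on $k$ that $L_Xb\in J^k\shE$ for all $X\in\fa$. For $k=0$ this is trivial, and for $k=m+1$ it is the desired invariance. Assume it for some $k\ge0$. As $[X,X_\alpha]\in\fa$, the last sum in (\ref{Commutator}) lies in $J^{k+1}\shE$. Thus, by Lemma \ref{Euler},
\begin{equation}\label{Key}
k\,L_Xb+\sum_\alpha(X\xi_\alpha)L_{X_\alpha}b\equiv0\mod J^{k+1}\shE.
\end{equation}
For $X=X_\beta$ this reads $(k+1)L_{X_\beta}b\equiv0$, because of (\ref{Dual}). So all $L_{X_\beta}b$ lie in $J^{k+1}\shE$, and (\ref{Key}) reduces to $k\,L_Xb\equiv0$. If $k\ge1$, this completes the step.

If $k=0$, we have to show that $(L_Xb)_q=0$ for all $X\in\fa$ and $q\in U$. We have just seen this for the $X_\beta$, and for even $X$ it is part of (\ref{Hyp}). An odd $X$ is the sum of a real linear combination of the $X_\beta$ and an element of $\fa_1$ vanishing at $q$, to which (\ref{Hyp}) applies.
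\end{proof}

\subsection{Homogeneous Superspaces}\label{SecHom}

\begin{Thm}[Goertsches]\label{Main}
Let a Lie supergroup $G$ act on $M$ so that $M$ is $G$-homogeneous, and let $H$ be the isotropy group of $p\in M_{\red}$. Then $b\mapsto b_p$ is a bijection from the set of $G$-invariant graded Riemannian metrics on $M$ onto the set of $\Ad_H$-invariant scalar superproducts on $\fg/\fh\cong T_pM$.
\end{Thm}

\begin{Rem}
The groups need not be connected, $\fh$ may have an odd part, and no invariant complement to $\fh$ is required.
\end{Rem}

\begin{proof}
The value at $p$ of an invariant metric satisfies (\ref{Isotropy}), so it is $\Ad_H$-invariant.

Conversely, let $B_p$ be an $\Ad_H$-invariant scalar superproduct. The Lie group $G_{\red}$ acts smoothly on the ordinary vector bundle $E$, transitively on the base, and $H_{\red}$ fixes $B_p$. Hence $B_p$ extends to a unique $G_{\red}$-invariant section $B$ of $E$. This section is even and non-degenerate at every point. It is smooth because the orbit map $G_{\red}\to M_{\red}$ is a submersion.

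We check (\ref{Hyp}) for $\fa=\bar\fg$. Let $b$ be an even form near $q$ with values $B$. If $X\in\fg_0$, then $((\exp tX)^*b)_q=B_q$ for all small $t$, and (\ref{Flow}) gives $(L_{\bar X}b)_q=0$. If $X\in\fg_1$ and $\bar X_q=0$, write $q=gp$ with $g\in G_{\red}$. Then $\bar X=g_*\bar Y$ for some $Y\in\fh$, and $g^*b$ has the value $B_p$ at $p$. By (\ref{Natural}) and (\ref{Isotropy}),
$$
(d_pg)^*(L_{\bar X}b)_q=(L_{\bar Y}\,g^*b)_p=0.
$$

Proposition \ref{Extension} now gives a unique $\bar\fg$-invariant even form $b$ on $M$ with values $B$. It is a metric, since its values are non-degenerate. For $g\in G_{\red}$, the form $g^*b$ is again $\bar\fg$-invariant with values $B$, by (\ref{Natural}), and so it equals $b$. Thus $b$ is $G$-invariant. Any $G$-invariant metric with value $B_p$ at $p$ is $\bar\fg$-invariant and has the values $B$, so it coincides with $b$.
\end{proof}

\subsection{Lie Supergroups and Symmetric Pairs}\label{SecCor}

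Two further results, Theorem 4.19 and Proposition 4.27 of \cite{Goe}, have separate proofs there. Both follow from Theorem \ref{Main}.

A metric $b$ on $G$ is called {\it left-invariant} if $b(Y,Z)$ is constant for all left-invariant vector fields $Y,Z$. Since a basis of $\fg$ is a frame of $\shT_G$, each scalar superproduct on $T_eG$ is the value of exactly one such metric. {\it Right-invariance} is defined in the same way, and {\it bi-invariance} means both.

\begin{Cor}
A left-invariant graded Riemannian metric $b$ on a Lie supergroup $G$ is bi-invariant exactly when $b_e$ is $\Ad_G$-invariant.
\end{Cor}

\begin{proof}
Let $G$ act on itself by its multiplication $\mu$. A left-invariant field $Y$ is characterized by $\mu^*\circ Y=(I\otimes Y)\circ\mu^*$. Evaluating the first factor at $g$, or applying $X_e$ to it, gives $g_*Y=Y$ and $[\bar X,Y]=0$. Hence left-invariant metrics are invariant under this action. By the injectivity in Theorem \ref{Main} there are no other invariant metrics. The same argument works on the right.

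The bi-invariant metrics are thus the metrics invariant under the action $(g,h)\cdot x=gxh^{-1}$ of $G\times G$. Its isotropy group at $e$ is the diagonal, which acts on $T_eG\cong\fg$ by the adjoint representation. By Theorem \ref{Main}, $b_e$ is $\Ad_G$-invariant if and only if it is the value of a bi-invariant metric. Such a metric is left-invariant and therefore equal to $b$.
\end{proof}

Let $\nabla$ denote the Levi-Civita connection of a metric, i.e.~its unique torsion-free metric connection \cite{MS}. A Riemannian supermanifold is {\it symmetric} if every point $q$ is fixed by an isometry with differential $-\id$ at $q$, and every odd vector at $q$ is the value of a Killing field $S$ with $(\nabla S)_q=0$.

\begin{Cor}
Let $\sigma$ be an involutive automorphism of $G$, and $K$ a closed Lie subsupergroup lying between the fixed point group $G^\sigma$ and its identity component. Then $G/K$ is symmetric with respect to every $G$-invariant graded Riemannian metric $b$.
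\end{Cor}

\begin{proof}
The involution $s$ of $G/K$ induced by $\sigma$ fixes the base point $p$ and satisfies $s\circ g=\sigma(g)\circ s$ and $s_*\bar X=\overline{d\sigma(X)}$. Hence $s^*b$ is $G$-invariant. The Lie superalgebra of $K$ is the $(+1)$-eigenspace of $d\sigma$, so each vector at $p$ is the value of a Killing field $S=\bar X$ with $d\sigma(X)=-X$, and then $s_*S=-S$. In particular $d_ps=-\id$. Thus $(s^*b)_p=b_p$, and $s^*b=b$ by Theorem \ref{Main}.

Being an isometry, $s$ preserves $\nabla$, so $s_*(\nabla_YS)=-\nabla_{s_*Y}S$ for every $Y$. At $p$ this reads $-(\nabla_YS)_p=(\nabla_YS)_p$. Both conditions therefore hold at $p$, and $G_{\red}$ carries them to all other points.
\end{proof}

\subsection{An Example}

Formula (\ref{Formula}) computes the invariant metric from any form with the correct values. On $\R^{0|2}$ put $u=\xi_1\xi_2$ and $X_\alpha=(1+u)\partial_\alpha$. Together with the linear vector fields of $\mathfrak{sl}(2)$, the $X_\alpha$ span a Lie superalgebra $\fa\cong\mathfrak{osp}(1|2)$. The even form $c$ with $c(\partial_1,\partial_2)=1$ has an $\mathfrak{sl}(2)$-invariant value at the only point. It is not $\fa$-invariant, because $L_{X_\alpha}c=-(\partial_\alpha u)\,c$. We find $Dc=-2uc$ and $D(uc)=2uc$, so the invariant metric is
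$$
b=\Big(1-\frac D2\Big)(1-D)\,c=(1+\xi_1\xi_2)\,c.
$$
Indeed, $L_{X_\alpha}b=(\partial_\alpha u)\,c-(\partial_\alpha u)\,c=0$.

\end{document}
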